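\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{tw}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{fa}{Fact}
\newtheorem{rem}{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\partial}
\newcommand{\df}[1]{}
\renewcommand{\df}[1]{}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large Stationary compressible Navier--Stokes equations with inflow condition in arbitrary smooth planar domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

We prove that the stationary compressible Navier--Stokes system with slip and inflow boundary conditions is uniquely solvable near a uniform flow in every bounded planar domain of class $C^3$. The pressure may be any nondecreasing $C^2$ function, the viscosity need not be large, and the inflow density is only bounded. Nothing is assumed about the set where the flow is tangent to the boundary. The friction coefficient must satisfy a nondegeneracy condition, which holds generically and also above an explicit threshold. This answers a question of Mucha and Piasecki on nonlinear pressure laws. For tangencies of finite order we also determine the optimal range of Sobolev--Slobodetskii regularity.

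\section{Introduction}

We consider a steady barotropic flow passing through a bounded domain $\Omega\subset\R^2$ with boundary $\Gamma$. The velocity $v$ and the density $\rho$ obey
\begin{equation}\label{main}
\begin{array}{lcl}
\rho v\cdot\nabla v-\mu\Delta v-(\mu+\nu)\nabla\dv v+\nabla\pi(\rho)=0&\mbox{in}&\Omega,\\
\dv(\rho v)=0&\mbox{in}&\Omega,\\
n\cdot2\mu{\bf D}(v)\cdot\tau+fv\cdot\tau=b,\qquad v\cdot n=d&\mbox{on}&\Gamma,\\
\rho=\rho_{in}&\mbox{on}&\Gamma_{in},
\end{array}
\end{equation}
where $\Gamma_{in}=\{d<0\}$, $\Gamma_{out}=\{d>0\}$ and $\Gamma_0=\{d=0\}$.

The theory of inflow problems with small data goes back to Valli and Zaj\c aczkowski \cite{VZ}. Its main obstacle is the singularity of the density at points where a streamline touches $\Gamma$. This singularity is avoided in cylinders \cite{P1,MP1}. For the Dirichlet condition, it was treated by Kweon and Kellogg \cite{KK} and by Plotnikov, Ruban and Soko\l owski \cite{PRS} under nondegeneracy assumptions on the tangency. In these works the density has an integrable gradient. Interior layers and discontinuities generated by corners are surveyed in \cite{Kw}. For large data and a hard sphere pressure, Feireisl and Novotn\'y \cite{FN} constructed weak solutions, without uniqueness.

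The closest result is that of Mucha and Piasecki \cite{MP}. They obtain a locally unique solution of \eqref{main} in $W^{1+s}_p\times W^s_p$, $2/p<s<\delta$, near a uniform flow, under the following assumptions:
\begin{itemize}
\item the pressure is linear, and the viscosity and the friction are large;
\item the inflow and outflow parts are graphs over a line perpendicular to the flow;
\item the inflow part has tangencies of order at most $1/\delta$, and $d$ vanishes there like the normal component of the uniform flow;
\item $\rho_{in}\in W^s_p$, and $\rho_{in}\in W^r_p$ with $r>s/\delta$ near the tangencies.
\end{itemize}
Linearity of the pressure comes from Hoff's $H^{-1}$ uniqueness argument \cite{Hoff}, and its removal is posed in \cite{MP} as an open problem. We remove all the listed assumptions, except that a much weaker condition on the friction remains.

For the evolution problem without boundary, nonlinear pressures and discontinuous densities were handled in Lagrangian coordinates by Danchin, Fanelli and Paicu \cite{DFP}, using striated regularity, and recently by Pescatore and Violini \cite{PV}. As in \cite{PV}, we split the difference of two pressures into a compression part and a displacement part. We also use the effective viscous flux \cite{Li}, and the fact that planar flows are controlled by flux functions (compare \cite{Ha}).

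The steady inflow problem has three further difficulties. First, the velocity need not be Lipschitz, and an Osgood argument is not available for a boundary value problem, so the stability estimate must be linear. Second, of two particles entering at the same point, one may leave $\Omega$ while the other passes close to $\Gamma$ and travels on. This may happen at infinitely many places. Third, the slip condition requires a trace of the difference of two velocities, although the gradient of this difference is not controlled. These points are resolved in Lemmas \ref{L:disp}, \ref{L:lost} and \ref{L:trace}, respectively.

\subsection{Functional spaces}

We write $x^\perp=(-x_2,x_1)$, $\tau=n^\perp$ and $\rot u=\de_1u_2-\de_2u_1$, and define the curvature $\chi$ by $\de_\tau n=\chi\tau$. The norm of $L_m(\Omega)$ is $\|\cdot\|_m$, and $\|\cdot\|_*$ is the norm dual to $W^1_{3/2}(\Omega)$. The spaces $W^s_p$ are the Sobolev--Slobodetskii spaces, with seminorm $[\,\cdot\,]_{W^s_p}$. The sign $\simeq$ means comparability up to constants. Put
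$$V_m=\{\phi\in W^1_m(\Omega)^2:\phi\cdot n=0\},\qquad \mathcal H=\{h\in V_2:\dv h=\rot h=0\}.$$
The space $\mathcal H$ is finite dimensional, and $\Pi$ denotes the $L_2$ projection onto it. We use the following classical consequences of the Dirichlet and Neumann theory for the Laplacian in a $C^3$ domain (see \cite{GT,Gr,Sch}, and \cite{JK} for (ii)).

\begin{fa}\label{F}
Let $\mu>0$, $1<m<\infty$, $0<\alpha<1$ and $1/p<s<1$. Each assertion below comes with the corresponding linear estimate.

(i) For $g\in L_m$ and $k\in W^{1-1/m}_m(\Gamma)$ there are unique $F,\omega\in W^1_m$ and $h\in\mathcal H$ with $\int_\Omega F=0$ and
\begin{equation}\label{hodge}
\nabla F+\mu\nabla^\perp\omega+h=g\ \mbox{ in }\Omega,\qquad\mu\omega=k\ \mbox{ on }\Gamma .
\end{equation}

(ii) Let $g=0$. If $k\in C^\alpha(\Gamma)$, then (i) applies with $m$ close to $1$, $F,\omega\in C^\alpha(\overline\Omega)$, and $\dist(\cdot,\Gamma)^{1-\alpha}\nabla F$ is bounded. If $k\in W^{s-1/p}_p(\Gamma)$, then $F,\omega\in W^s_p$.

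(iii) A field $u\in W^1_m$ is uniquely determined by $\dv u,\rot u\in L_m$, $u\cdot n\in W^{1-1/m}_m(\Gamma)$ and $\Pi u$. These can be prescribed freely, subject to $\int_\Omega\dv u=\int_\Gamma u\cdot n$. If $\dv u,\rot u\in C^\alpha$ and $u\cdot n\in C^{1+\alpha}$, then $u\in C^{1+\alpha}$. If $\dv u,\rot u\in W^s_p$ and $u\cdot n\in W^{1+s-1/p}_p$, then $u\in W^{1+s}_p$.
\end{fa}

By duality, (i) with $k=0$ and (iii) give, respectively,
\begin{align}
\|z\|_3&\le C\big(\|\dv z\|_*+\|\rot z\|_*+\|\Pi z\|_2\big)\qquad\mbox{for }z\in V_3,\label{dual1}\\
\|G\|_m+\|\omega\|_m&\le C\Big|\int_\Omega G\Big|+C\sup_{\|\phi\|_{V_{m'}}\le1}\int_\Omega(G\dv\phi+\mu\,\omega\rot\phi).\label{dual2}
\end{align}

\subsection{Problem formulation}

Throughout, $\Omega$ is bounded, connected and of class $C^3$, $\mu>0$, $\mu+\nu\ge0$, $f$ is Lipschitz and $\pi\in C^2(0,\infty)$. We perturb the state $(\bar v,1)$, where $\bar v\ne0$ is a constant vector, and set
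$$\lambda=2\mu+\nu,\quad P(\rho)=\pi(\rho)-\pi(1),\quad K=\pi'(1),\quad b_0=b-f\bar v\cdot\tau,\quad d_0=d-\bar v\cdot n.$$
For a fixed $\alpha\in(0,1/3]$, the size of the perturbation is
$$D_0=\|b_0\|_{C^\alpha(\Gamma)}+\|d_0\|_{C^{1+\alpha}(\Gamma)}+\|\rho_{in}-1\|_{L_\infty(\Gamma_{in})}.$$
Let ${\bf a}(u,\phi)=\int_\Omega(2\mu{\bf D}(u):\nabla\phi+\nu\dv u\dv\phi)$.

\medskip\noindent{\bf Definition.} \emph{A weak solution of \eqref{main} is a pair $(v,\rho)\in W^1_2\times L_\infty$ with $\operatorname{ess\,inf}\rho>0$ and $v\cdot n=d$, such that
\begin{gather}
\int_\Omega\big[\rho(v\cdot\nabla v)\cdot\phi-P(\rho)\dv\phi\big]+{\bf a}(v,\phi)+\int_\Gamma(fv\cdot\tau-b)\,\phi\cdot\tau=0\quad\forall\phi\in V_2,\label{W1}\\
\int_\Omega\rho v\cdot\nabla\varphi=\int_{\Gamma_{in}}\rho_{in}\,d\,\varphi\quad\forall\varphi\in C^1(\overline\Omega)\mbox{ vanishing on }\Gamma\setminus\Gamma_{in}.\label{W2}
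\end{gather}}

The homogeneous linearized problem is to find $(u,w)\in V_2\times L_2$ such that
\begin{equation}\label{lin}
\int_\Omega\big[(\bar v\cdot\nabla u)\cdot\phi-Kw\dv\phi\big]+{\bf a}(u,\phi)+\int_\Gamma fu\cdot\phi=0,\qquad\int_\Omega(w\bar v+u)\cdot\nabla\varphi=0
\end{equation}
for all $\phi\in V_2$ and all $\varphi\in C^2(\overline\Omega)$ with $\Gamma\cap{\rm supp}\,\varphi\subset\{\bar v\cdot n<0\}$. Our only structural assumption is
\begin{equation}\tag{L}
\mbox{problem \eqref{lin} has only the zero solution.}
\end{equation}

\begin{prop}\label{P:L}
Let $K\ge0$. Condition (L) holds if $f\ge\frac12\max\{0,-\bar v\cdot n\}$ on $\Gamma$. For an arbitrary $f$, it holds with $f+\theta$ in place of $f$ for all $\theta\in\R$ outside a locally finite set.
\end{prop}

\subsection{The domain}

For existence and uniqueness we only need convenient coordinates. Call a Cartesian frame \emph{good} if $\bar v_1>0$ and $\pm(1,0)$ are regular values of the map $n:\Gamma\to S^1$. By Sard's theorem, almost every frame with $\bar v_1>0$ is good. In a good frame $x_1|_\Gamma$ has finitely many critical points, all nondegenerate; we call them \emph{tips}. They cut $\Gamma$ into closed arcs $\Gamma_j$, which are graphs over intervals $I_j$ of the $x_1$ axis. At a tip, $\bar v\cdot n\neq0$. We write $t=x_1$ and $\Omega_t=\{x_2:(t,x_2)\in\Omega\}$. The number of components of $\Omega_t$ is bounded.

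Geometry matters only for regularity. There we assume that, for a closed arc $\Sigma\subset\Gamma$ and some $\delta\in(0,1)$, $c_0>0$,
\begin{equation}\tag{H}
d\le0\mbox{ on }\Sigma,\qquad d\ge0\mbox{ on }\Gamma\setminus\Sigma,\qquad\int_I|d|\,dS\ge c_0|I|^{1/\delta}\ \mbox{ for all arcs }I\subset\Sigma .
\end{equation}

\subsection{Main results}

\begin{tw}\label{T1}
Assume (L). There are $D_*,\ep_0>0$, depending only on $\Omega,\mu,\nu,f,\pi,\bar v,\alpha$, such that the following holds if $D_0\le D_*$.

(i) Problem \eqref{main} has a weak solution with
\begin{equation}\label{est}
\|v-\bar v\|_{W^1_q}+\|\rho-1\|_\infty\le C_qD_0\qquad\mbox{for all }q<\infty .
\end{equation}

(ii) It is the only weak solution with $\|v-\bar v\|_{W^1_2}+\|\rho-1\|_\infty\le\ep_0$.

(iii) Suppose that $\pi'\ge0$ and $f>\frac12\max\{0,-\bar v\cdot n\}$ on $\Gamma$. Given $M>1$, if $D_0$ is small enough in terms of $M$, it is the only weak solution with $M^{-1}\le\rho\le M$.
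\end{tw}

\begin{tw}\label{T2}
Assume in addition (H), $1/p<s<1$, $b_0\in W^{s-1/p}_p(\Gamma)$, $d_0\in W^{1+s-1/p}_p(\Gamma)$, and one of the following.

(a) $\rho_{in}\in W^s_p(\Sigma)\cap W^r_p(\Sigma_*)$, where $\Sigma_*$ is a finite union of relatively open arcs of $\Sigma$, $|d|\ge c_0$ on $\Sigma\setminus\Sigma_*$, $r\le1$, and
$$s-1/p<\delta\,(r-1/p).$$

(b) $\rho_{in}$ is Lipschitz on $\Sigma$, $|d|\ge c_0\dist(\cdot,Z)^{1/\delta-1}$ on $\Sigma$ for a finite set $Z$, and
$$s<\delta+1/p.$$

(c) $\rho_{in}$ is Lipschitz on $\Sigma$, $\Gamma$ is connected, $|d|\simeq\dist(\cdot,\de\Sigma)^{1/\delta-1}$ on all of $\Gamma$, and
$$s<\delta+(1+\delta)/p.$$
Then $\|v-\bar v\|_{W^{1+s}_p}+\|\rho-1\|_{W^s_p}\le C(D_0+D_1)$, where $D_1$ is the sum of the norms of $b_0$, $d_0$ and $\rho_{in}-1$ in the spaces just listed. The quantity $D_1$ need not be small.
\end{tw}

\begin{tw}\label{T3}
Assume (L), and let $\bar v=(1,0)$, $b_0=d_0=0$, $1/p<s<1$ and $\delta=1/N$. Suppose that $d<0$ a.e.\ on an arc $\Sigma$, that $d\ge0$ elsewhere, and that $\Omega$ coincides with $\{x_2>\gamma(x_1)\}$ near the origin. In each case below there are inflow densities with arbitrarily small $D_0$ for which $\rho\notin W^s_p(\Omega)$. They belong to $W^r_p(\Sigma)$ in case (a) and are smooth in the other cases.

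(a) $\gamma=-x_1|x_1|^{N-1}$, $N\ge3$, $s\le r\le1$ and $s-1/p>\delta(r-1/p)$.

(b) $\gamma=-x_1|x_1|^{N-1}$, $N\ge3$ and $s\ge\delta+1/p$.

(c) $\gamma=x_1^N$, $N$ is even and $s\ge\delta+(1+\delta)/p$.

(d) $\gamma=-{\rm sgn}(x_1)e^{-1/x_1^2}$, with no further condition on $s$.
\end{tw}

\begin{rem}
The curves in (a)--(c) can be completed to domains satisfying the geometric assumptions of the corresponding case of Theorem \ref{T2}. So those ranges cannot be enlarged, except possibly at the endpoint of (a). Case (d) shows that without a flatness condition the density need not lie in any $W^s_p$ with $sp>1$. For $\delta=1/2$ and $s\to1$, the range (c) becomes the range $p<3$ of \cite{KK}.
\end{rem}

\begin{rem}
In \cite{MP} one has $sp>2$, so the norms of the data used there control $D_0$ for some $\alpha$. Condition (A1) of that paper gives $|d|\ge c|n_1|$ on $\Gamma_{in}$. Since $\int_I|n_1|\,dS$ is the height of the arc $I$, the flatness condition of \cite{MP} implies (H). The range $s<\delta$, $r>s/\delta$ lies in (a), after decreasing $r$ if necessary. Thus Theorems \ref{T1} and \ref{T2} contain the main theorem of \cite{MP}, with the $W^r_p$ norm of $\rho_{in}-1$ included in the final estimate.
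\end{rem}

Section 2 contains the estimates, the main one being Proposition \ref{P:diff} on the difference of two densities. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4.

\section{Linearization and a priori bounds}

\subsection{Elliptic estimates}

For a weak solution put
\begin{gather*}
u=v-\bar v,\qquad F=\lambda\dv u-P(\rho),\qquad\omega=\rot u,\\
k(u)=b_0-2\mu\de_\tau d_0+(2\mu\chi-f)\,u\cdot\tau .
\end{gather*}
On $\Gamma$, smooth fields satisfy $2n\cdot{\bf D}(u)\cdot\tau=\rot u+2\de_\tau(u\cdot n)-2\chi u\cdot\tau$. Integration by parts and density give, for $\phi\in V_2$,
\begin{equation}\label{form}
{\bf a}(u,\phi)=\int_\Omega(\lambda\dv u\dv\phi+\mu\rot u\rot\phi)+2\mu\int_\Gamma\big(\de_\tau(u\cdot n)-\chi u\cdot\tau\big)\,\phi\cdot\tau .
\end{equation}
Hence \eqref{W1} is equivalent to
\begin{equation}\label{M}
\int_\Omega(F\dv\phi+\mu\,\omega\rot\phi+g\cdot\phi)=\int_\Gamma k\,\phi\cdot\tau,\qquad g=\rho v\cdot\nabla u,\quad k=k(u).
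\end{equation}
In turn, \eqref{M} says that $(F,\omega)$ is the solution of \eqref{hodge}, up to a constant in $F$, and that $h=0$. Indeed, subtract the weak form of \eqref{hodge} from \eqref{M}, take $\phi=h$, and then use \eqref{dual2}. The first equation of \eqref{lin} has the same form, with $Kw$ in place of $P(\rho)$, $g=\bar v\cdot\nabla u$ and $b_0=d_0=0$.

\begin{lem}\label{L:reg}
For a weak solution let $E=\|u\|_{W^1_2}+\|\rho-1\|_\infty+D_0$. Then $F=F_1+F_2$ and, for all $q<\infty$,
$$\|u\|_{W^1_q}+\|F\|_{C^\alpha}+\|\omega\|_{C^\alpha}+\|F_1\|_{W^1_q}+\|\dist(\cdot,\Gamma)^{1-\alpha}\nabla F_2\|_\infty\le CE,$$
where $C$ depends on $q$ and on upper bounds for $E$ and $\|1/\rho\|_\infty$. If $b_0=d_0=0$, then $F_2=0$. For $b_0,d_0$ as in Theorem \ref{T2}, $\|F\|_{W^s_p}+\|\omega\|_{W^s_p}\le C(E+D_1)$.
\end{lem}

\emph{Proof.} Let $(F_2,\omega_2)$ solve \eqref{hodge} with $g=0$ and $k=b_0-2\mu\de_\tau d_0$. It is estimated by Fact \ref{F}(ii). The remainder $(F_1,\omega_1)$ is estimated by Fact \ref{F}(i), the mean of $F$ being given by $\int_\Omega(F+P(\rho))=\lambda\int_\Gamma d_0$. Since $g\in L_{3/2}$, we get $F_1,\omega_1\in W^1_{3/2}\subset L_6$, hence $u\in W^1_6$. Then $g\in L_6$ and $F_1,\omega_1\in W^1_6\subset C^\alpha$. Now $\dv u$ and $\rot u$ are bounded, so $u$, and then $F_1$ and $\omega_1$, lie in every $W^1_q$. Each step is bounded by $CE$. \qed

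\subsection{Steady transport equation}

In this subsection any frame with $\bar v_1>0$ will do. We need an extension operator $\mathcal E$ that is bounded in $L_\infty$ and $W^1_q$, yields fields supported in a fixed square $Q=(-L,L)^2$, and satisfies $\|\dv\mathcal Eu\|_{L_\infty}\le C(\|\dv u\|_\infty+\|u\|_\infty)$. To construct it, identify $u$ with the form $\eta=u_1dx_2-u_2dx_1$, whose differential is $\dv u\,dx_1\wedge dx_2$. In normal coordinates $(\xi,r)$ near $\Gamma$ let $S_j(\xi,r)=(\xi,-jr)$. Extend $\eta$ by $3S_1^*\eta-2S_2^*\eta$, which matches both components on $\Gamma$, and multiply by a cutoff function.

We call $v=\bar v+\mathcal Eu$ \emph{admissible} if $u\in W^1_3$, $\|\dv u\|_\infty\le M$, and $\|u\|_\infty$ is so small that $v_1\ge\bar v_1/2$. Constants may depend on $M$, and $d$ stands for $v\cdot n$. A \emph{trajectory} is a solution of $Y'=(v_2/v_1)(t,Y)$, $|t|\le L$. Put
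$$\sigma(t,x_2)=\int_{-L}^{x_2}v_1(t,r)\,dr,\qquad H(t,x_2)=\bar v_2+\int_{-L}^{x_2}\dv v(t,r)\,dr .$$
For any $C^1$ function $Y$, the divergence theorem on the region below its graph gives
\begin{equation}\label{flux}
\sigma(t,Y(t))\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}(H+v_1Y'-v_2)(t,Y(t))\,dt .
\end{equation}

\begin{lem}\label{L:flow}
Let $v$ be admissible.

(i) Trajectories are unique. If $Y(t,a)$ is the one with $Y(-L,a)=a$, then $\Lambda(t,a)=(t,Y(t,a))$ is bi-Lipschitz. For a.e.\ $a$, the function $J=v_1\de_aY\simeq1$ solves $\de_tJ=J\dv v/v_1$.

(ii) Let $a(x)$ be the label of the trajectory through $x$. Almost everywhere on $\Gamma$, $\de_\tau a$ has the sign of $d$ and $|\de_\tau a|\simeq|d|$. Almost every trajectory meets $\Omega$ in finitely many arcs, called chords, which start on $\Gamma_{in}$ and end on $\Gamma_{out}$. On $\Gamma\setminus\Gamma_0$ we have $|d|\,dS=J\,da$.

(iii) A bounded $\rho$ satisfies \eqref{W2} if and only if, on a.e.\ chord, $\rho J$ is constant and $\rho$ starts from $\rho_{in}$. In that case, for $B\in C^1$ and $\varphi\in W^1_1(\Omega)$,
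\begin{equation}\label{green}
\int_\Omega\big[B(\rho)v\cdot\nabla\varphi+(B(\rho)-\rho B'(\rho))\varphi\dv v\big]=\int_{\Gamma\setminus\Gamma_0}B(\rho)\,\varphi\,d\,dS,
\end{equation}
where the boundary values of $\rho$ are limits along chords.
\end{lem}

\emph{Proof.} (i) Trajectories exist since $v$ is continuous. For two of them let $Z=\sigma(t,Y)-\sigma(t,\hat Y)$. Then $|Z|\simeq|Y-\hat Y|$. Since $H$ is Lipschitz in $x_2$, \eqref{flux} gives $|Z'|\le C|Z|$. So $|Y-\hat Y|$ is comparable with its value at any fixed time, which proves uniqueness and the bi-Lipschitz property. The equation for $J=\de_a(\sigma\circ\Lambda)$ follows by differentiating \eqref{flux} in $a$.

(ii) The point of $\Gamma$ at signed arclength $\xi$ from $x\in\Gamma$ lies at height $\xi d(x)/v_1(x)+o(\xi)$ above the trajectory through $x$. With (i), this gives the claims on $\de_\tau a$. By the area formula $a(\Gamma_0)$ is a null set. Trajectories with other labels cross $\Gamma$ transversally, hence finitely many times. The change of variables $\Lambda$ gives
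\begin{equation}\label{change}
\int_\Omega g\,v\cdot\nabla\varphi\,dx=\iint_{\Lambda^{-1}\Omega}gJ\,\de_t(\varphi\circ\Lambda)\,dt\,da .
\end{equation}
Using also the equation for $J$, we see that $\int_\Gamma\varphi\,d\,dS=\int_\Omega\dv(\varphi v)$ is the integral in $a$ of the sum of the increments of $\varphi J$ along the chords. This identifies the boundary measure.

(iii) By \eqref{change} with $g=\rho$, the equation $\dv(\rho v)=0$ means that $\rho J$ is constant on a.e.\ chord. Integrating by parts along chords and using (ii), we obtain \eqref{green} for $\varphi\in C^1(\overline\Omega)$, and then for $\varphi\in W^1_1$ by density. For $B(\rho)=\rho$, it shows that \eqref{W2} amounts to $\rho=\rho_{in}$ a.e.\ on $\Gamma_{in}$. \qed

\medskip
Consequently, the density of a weak solution with admissible velocity solves, along a.e.\ chord, the ordinary differential equation
\begin{equation}\label{ode}
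\lambda\,v\cdot\nabla\rho=-\rho\,(F+P(\rho)),\qquad\rho=\rho_{in}\mbox{ at the entry point}.
\end{equation}
For any admissible $v$ and continuous $F$, denote the solution of \eqref{ode} by $\mathcal R(v,F)$. Let $T_vF$ be the solution of $\lambda v\cdot\nabla w=-(F+Kw)$ that vanishes at the entry points.

\begin{lem}\label{L:R}
If $\|F\|_\infty+\|\rho_{in}-1\|_\infty\le\ep$ and $\ep$ is small, then $\rho=\mathcal R(v,F)$ is well defined and
$$\|\rho-1\|_\infty\le C\ep,\qquad\|\rho-1-T_vF\|_\infty\le C(\|\rho_{in}-1\|_\infty+\ep^2).$$
If $v_j\to v$ and $F_j\to F$ uniformly, with $v_j,v$ admissible for the same $M$, then $T_{v_j}F_j\to T_vF$ in $L_3$. If also $v_j\cdot n=v\cdot n$, then $\mathcal R(v_j,F_j)\to\mathcal R(v,F)$ in $L_3$.
\end{lem}

\emph{Proof.} The bounds follow from Gronwall's lemma. By uniqueness and the Arzel\`a--Ascoli theorem, the trajectories of $v_j$ through a given point converge in $C^1$ to that of $v$. For a.e.\ $x\in\Omega$, the chord of $v$ through $x$ starts transversally, so the entry points $y_j(x)$ converge to $y(x)$. This gives bounded pointwise convergence of $T_{v_j}F_j$. By Lemma \ref{L:flow}, $|\{x:y_j(x)\in S\}|\le C|S|$ for $S\subset\Gamma_{in}$, uniformly in $j$. Lusin's theorem now yields $\rho_{in}(y_j)\to\rho_{in}(y)$ in measure, and the last claim follows. \qed

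\subsection{The linear system}

Let $\mathcal X=W^1_3(\Omega)^2\times C^{\alpha/2}(\overline\Omega)$. Given $\wp,g\in L_3$, $k\in C^\alpha(\Gamma)$, $d_0\in C^{1+\alpha}(\Gamma)$ and $h\in\mathcal H$, let $(F',\omega',h')$ solve \eqref{hodge} with data $(g,k)$. Add a constant to $F'$ so that $\int_\Omega(F'+\wp)=\lambda\int_\Gamma d_0$, and define $u'$ by
$$\lambda\dv u'=F'+\wp,\qquad\rot u'=\omega',\qquad u'\cdot n=d_0,\qquad\Pi u'=h+h'.$$
Put $\mathcal S(\wp,g,k,d_0,h)=(u',F')$. By Fact \ref{F}, $F'$ and $\omega'$ are bounded in $C^\alpha$. So $\mathcal S$ is a bounded linear map into $\mathcal X$, and it is compact in all arguments except $\wp$. Define
$$\mathcal K(u,F)=\mathcal S\big(KT_{\bar v}F,\ \bar v\cdot\nabla u,\ (2\mu\chi-f)u\cdot\tau,\ 0,\ \Pi u\big).$$

\begin{lem}\label{L:K}
The operator $\mathcal K$ is compact on $\mathcal X$, and $I-\mathcal K$ is invertible if and only if (L) holds.
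\end{lem}

\emph{Proof.} Compactness holds because $T_{\bar v}$ is bounded on $L_3$ and the imbedding $C^{\alpha/2}\subset L_3$ is compact. The second equation of \eqref{lin} means that $\bar v\cdot\nabla w=-\dv u$ on a.e.\ chord of $\bar v$, with $w=0$ at the entry point. Equivalently, $w=T_{\bar v}F$ with $F=\lambda\dv u-Kw$. At a fixed point of $\mathcal K$ we have $h'=0$, so a nonzero fixed point gives a nonzero solution of \eqref{lin}. Conversely, for a solution of \eqref{lin}, \eqref{M} and Fact \ref{F} give successively $F,\omega\in W^1_2$, $w\in L_3$, $u\in W^1_3$ and $F\in W^1_3$. Thus $(u,F)\in\mathcal X$ is a fixed point. The Fredholm alternative completes the proof. \qed

\medskip
\emph{Proof of Proposition \ref{P:L}.} Let $(u,w)$ solve \eqref{lin}. Integration along chords gives $\int_\Omega w\dv u=-\frac12\int_\Omega\bar v\cdot\nabla w^2\le0$. Let ${\bf D}^0$ be the traceless part of ${\bf D}$. Taking $\phi=u$, we get
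$$\int_\Omega\big(2\mu|{\bf D}^0(u)|^2+(\mu+\nu)(\dv u)^2\big)+\int_\Gamma\big(f+\tfrac12\bar v\cdot n\big)|u|^2\le0 .$$
Under the first assumption, ${\bf D}^0(u)=0$ and $u=0$ on $\{\bar v\cdot n>0\}$. So $u_1+iu_2$ is holomorphic and vanishes on a boundary arc. Hence $u=0$, and then $w=0$.

Replacing $f$ by $f+\theta$ gives a family of compact operators $\mathcal K_\theta$ that is affine in $\theta$. We have just shown that $I-\mathcal K_\theta$ is invertible for large $\theta$. By the Riesz--Schauder theory it is invertible outside a locally finite set. \qed

\subsection{Estimates on the boundary}

Here $v$ is the velocity of a weak solution with small $E$. The next lemma gains a trace from regularity along streamlines. It rests on the Rellich inequality for div--curl systems (compare \cite{Co}).

\begin{lem}\label{L:trace}
Let $U\in W^1_2$, let $\Theta$ be Lipschitz, and suppose that $\dv U=\zeta\cdot\nabla\Theta+e$ with $\zeta\in W^1_3$. Then, with $C$ depending on a bound for $\|\zeta\|_{W^1_3}$,
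$$\|U\|_{L_2(\Gamma)}\le C\big(\|U\cdot n\|_{L_2(\Gamma)}+\|U\|_2+\|\rot U\|_2+\|e\|_2+\|\Theta\|_\infty+\|v\cdot\nabla\Theta\|_2\big).$$
\end{lem}

\emph{Proof.} Extend $n$ to a $C^1$ field on $\overline\Omega$. For $W\in W^1_2$, the divergence of $\frac12|W|^2n-(W\cdot n)W$ is bounded by $C|W|(|W|+|\dv W|+|\rot W|)$. Hence
$$\|W\|_{L_2(\Gamma)}\le C\big(\|W\cdot n\|_{L_2(\Gamma)}+\|W\|_2+\|\dv W\|_2+\|\rot W\|_2\big).$$
Write $\zeta=\zeta'v+\zeta''v^\perp$ and apply this to $W=U-\zeta''\Theta v^\perp$. Only the derivative of $\Theta$ along $v$ remains:
$$\dv W=e+\zeta'v\cdot\nabla\Theta-\Theta\dv(\zeta''v^\perp),\qquad\rot W=\rot U-\zeta''v\cdot\nabla\Theta-\Theta\dv(\zeta''v).\quad\qed$$

\begin{lem}\label{L:tang}
$\|\de_\tau u\|_{L_2(\Gamma)}\le CE$.
\end{lem}

\emph{Proof.} Let $\wp=P(\rho)$, and let $\Phi$ solve $\lambda\Delta\Phi=\wp-|\Omega|^{-1}\int\wp$ with $\de_n\Phi=0$. By Lemma \ref{L:reg} and Fact \ref{F}(iii), $\|u-\nabla\Phi\|_{C^{1+\alpha}}\le CE$. By \eqref{green}, $\|\wp\|_\infty+\|\dv(\wp v)\|_\infty\le CE$.

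Take a finite smooth partition of unity $\theta_j$ on $\overline\Omega$. Choose mollifiers $\varrho_j^\eta$ supported in cones, so that for $x\in\overline\Omega$ near ${\rm supp}\,\theta_j$ the convolution at $x$ uses only points of $\Omega$. Put $\wp_\eta=\sum_j(\theta_j\wp)*\varrho_j^\eta$. We use Friedrichs' identity
$$v\cdot\nabla(g*\varrho^\eta)(x)=(\dv(gv))*\varrho^\eta(x)+\int g(y)(v(x)-v(y))\cdot\nabla\varrho^\eta(x-y)\,dy .$$
Its last term has $L_2$ norm at most $C\|g\|_\infty\|\nabla v\|_{L_2}$. Therefore $\|\wp_\eta\|_\infty+\|v\cdot\nabla\wp_\eta\|_2\le CE$, and $\wp_\eta\to\wp$ in $L_2$.

Let $\Phi_\eta\in W^3_2$ correspond to $\wp_\eta$, extend $\tau$ to a $C^2$ field, and put $U=(\tau\cdot\nabla)\nabla\Phi_\eta$. Then $U\cdot n=-\chi\de_\tau\Phi_\eta$ on $\Gamma$. Moreover $U$, $\rot U$ and $\dv U-\lambda^{-1}\tau\cdot\nabla\wp_\eta$ are bounded pointwise by $C|\nabla^2\Phi_\eta|$. Lemma \ref{L:trace} gives $\|\de_\tau\nabla\Phi_\eta\|_{L_2(\Gamma)}\le CE$, and we let $\eta\to0$. \qed

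\subsection{The difference of two densities}

Let $(v,\rho)$ and $(\tilde v,\tilde\rho)$ be weak solutions with the same data and with $E,\tilde E\le\ep$, where $\ep$ is small. Constants will not depend on $\ep$ or on the data. Put $z=v-\tilde v$ and $G=F-\tilde F$ in $\Omega$, extend both by zero, and let
$$X=\|z\|_3+\|G\|_3,\qquad\jp B=B(\rho)-B(\tilde\rho),\qquad\jp{Bv}=B(\rho)v-B(\tilde\rho)\tilde v .$$

\begin{prop}\label{P:diff}
(i) If $B\in C^1$ and $|B'|\le B_1$ on $[1-\ep,1+\ep]$, then
$$\Big|\int_\Omega\jp B\varphi\Big|\le CB_1X\big(\|\varphi\|_{3/2}+\ep\|\varphi\|_{W^1_{3/2}}\big).$$
(ii) There are Lipschitz functions $\Theta_0,\Theta_1$ and fields $\Psi_0,\Psi_1$ such that
\begin{gather*}
\jp{\rho v}=\nabla^\perp\Theta_0+\Psi_0,\qquad\jp{Pv}=\nabla^\perp\Theta_1+\Psi_1,\\
\|\Theta_0\|_\infty+\|\Theta_1\|_\infty+\|\Psi_0\|_\infty+\|\Psi_1\|_2\le CX .
\end{gather*}
\end{prop}

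The proof is divided into three lemmas. We work in a good frame. For a.e.\ $y\in\Gamma_{in}$, let $Y,\tilde Y$ be the trajectories of the two flows starting at $y$, and let $t_y,\tilde t_y$ be the times at which their chords end. Let $dm=\rho_{in}|d|\,dS$ on $\Gamma_{in}$. Lemma \ref{L:flow} gives
\begin{equation}\label{slice}
\int_{\Omega_t}g\,\rho v_1\,dx_2=\int_{\{y_1<t<t_y\}}g(t,Y(t))\,dm(y),
\end{equation}
and the same formula holds for the second flow with the same measure $m$.

Since $z\cdot n=0$, the divergence of $z$ in $\R^2$ is the bounded function $\lambda^{-1}(G+\jp P)1_\Omega$. Define
\begin{gather*}
A=\int_{-\infty}^{x_2}z_1(t,r)\,dr,\qquad A_0=\int_{-\infty}^{x_2}\dv z(t,r)\,dr,\\
\mathcal N(t)=\sup_{x_2}|A_0(t,x_2)|,\qquad\kappa=\|A\|_{L_\infty(Q)}+\|\mathcal N\|_{L_1}.
\end{gather*}
Then $\nabla A=(A_0-z_2,z_1)$. As $W^1_3(Q)\subset L_\infty(Q)$, we have
\begin{equation}\label{kappa}
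\kappa\le C(X+\|\mathcal N\|_{L_3}).
\end{equation}

\begin{lem}\label{L:disp}
For $y_1\le t\le t_y$ we have $|Y(t)-\tilde Y(t)|\le C\kappa$. If $y$ and $(t_y,Y(t_y))$ lie on the same arc $\Gamma_j$, then
\begin{equation}\label{short}
|Y(t_y)-\tilde Y(t_y)|\le C\int_{y_1}^{t_y}(\mathcal N(r)+\kappa)\,dr .
\end{equation}
\end{lem}

\emph{Proof.} As in \eqref{flux}, the derivative of $A$ along a $C^1$ graph $Y$ in $\Omega$ is $A_0+z_1Y'-z_2$. Add this to \eqref{flux} for $\tilde v$. Since $\tilde v+z=v$ in $\Omega$, the derivative of $\tilde\sigma+A$ along the chord $Y$ equals $\tilde H+A_0$. The derivative of $\tilde\sigma$ along $\tilde Y$ equals $\tilde H$. Thus $Z=\tilde\sigma(t,Y)-\tilde\sigma(t,\tilde Y)$, for which $|Z|\simeq|Y-\tilde Y|$, satisfies
$$|Z(t)|\le|A(t,Y(t))-A(y)|+\int_{y_1}^t(C|Z|+\mathcal N)\,dr .$$
Gronwall's lemma gives the first claim. The formula for the derivative of $A$ also holds along $\Gamma_j$, as one sees by shifting pieces of the arc vertically into $\Omega$. There $z\cdot n=0$, so the derivative is just $A_0$. In the second case, therefore, $|A(t_y,Y(t_y))-A(y)|\le\int_{y_1}^{t_y}\mathcal N$, and \eqref{short} follows. \qed

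\medskip
The next lemma bounds the flux of particles that have left $\Omega$ in one flow but not in the other. The bound does not depend on the number of sign changes of $d$.

\begin{lem}\label{L:lost}
For every $t$, the set $U=\{y:t_y\le t<\tilde t_y\}$ satisfies $m(U)\le C\kappa$. The same holds with the two flows interchanged.
\end{lem}

\emph{Proof.} Pass to the coordinates $\tilde\Lambda$. The trajectories of $\tilde v$ become horizontal lines, and $\Gamma_j$ becomes the graph of a continuous function $\gamma_j$ on $I_j$. By \eqref{slice} for $\tilde v$, it suffices to show that the labels $a=\tilde a(y)$ of the points $y\in U$ form a set of measure at most $C\kappa$.

For $y\in U$, the exit point of the first flow lies on some $\Gamma_j$. The segment $(y_1,t]\times\{a\}$ lies inside the domain, so $a-\gamma_j$ has a fixed strict sign on $I_j\cap(y_1,t]$. There are finitely many $j$ and two signs. We may therefore fix $j$ and assume that $a>\gamma_j$ there; the other sign is symmetric. The function
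$$M_j(r)=\max\{\gamma_j(r'):r'\in I_j,\ r\le r'\le t\}$$
is continuous and nonincreasing. For $y_1\le r\le t_y$ we have $\gamma_j(t_y)\le M_j(r)\le a$, hence
\begin{equation}\label{env}
0\le a-M_j(r)\le C|Y(t_y)-\tilde Y(t_y)|.
\end{equation}

Let $\ell>0$ be a small constant. If $t_y-y_1\ge\ell$, then $[y_1,t_y]$ contains a point $r\in\ell\mathbb Z$, and $a\in[M_j(r),M_j(r)+C\kappa]$ by Lemma \ref{L:disp}. These labels are covered by a bounded number of intervals of length $C\kappa$.

If $t_y-y_1<\ell$, then $y\in\Gamma_j$. Otherwise the entry and exit points would be close to each other and lie on different arcs, so both would be close to one tip. But $d$ has a strict sign on a fixed neighbourhood of each tip when $\ep$ is small, which is a contradiction for suitable $\ell=\ell(\Omega,\bar v)$. Consequently $a=\gamma_j(y_1)=M_j(y_1)$, and \eqref{env} and \eqref{short} give
\begin{equation}\label{cover}
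M_j(y_1)-M_j(t_y)\le C\int_{y_1}^{t_y}(\mathcal N+\kappa)\,dr .
\end{equation}
Let $O$ be the union of the intervals $(y_1,t_y)$ over these $y$. Any compact subset of $O$ is covered by finitely many of them, with no point in more than two. By \eqref{cover}, the measure $-dM_j$ gives $O$ a mass at most $2C\int_{-L}^L(\mathcal N+\kappa)\le C'\kappa$. This mass equals $|M_j(O)|$. Only countably many left endpoints $y_1$ lie outside $O$, so all but countably many of the labels $a=M_j(y_1)$ lie in $M_j(O)$. \qed

\medskip
For a function $\varphi$ on $\Omega$, let $\Var\varphi(t)$ be the total variation on $\R$ of $(\varphi1_\Omega)(t,\cdot)$. Extending $\varphi$ to the plane and recalling that $\Omega_t$ has boundedly many components, we get $\|\Var\varphi\|_{L_q}\le C\|\varphi\|_{W^1_q}$. We also claim that
\begin{equation}\label{varF}
\|\Var\tilde F\|_{L_2}\le C\ep .
\end{equation}
By Lemma \ref{L:reg}, it suffices to show that $\int_{\Omega_t}\dist(x,\Gamma)^{\alpha-1}dx_2$ is in $L_2(dt)$. Let $\theta(t)$ be the distance from $t$ to the abscissas of the tips. Since the tips are nondegenerate, the arcs $\Gamma_j$ are $C^{1/2}$ graphs with slopes at most $C\theta^{-1/2}$. So the part of $\Omega_t$ within distance $r$ of $\Gamma$ has measure at most
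$$C\min\{r^{1/2},r\theta^{-1/2}\}\le Cr^{1-\alpha/2}\theta^{-(1-\alpha)/2}.$$
Summing over dyadic $r$ bounds the integral by $C\theta^{-(1-\alpha)/2}$, which is in $L_2$.

\begin{lem}\label{L:slice}
There is a function $\varpi\ge0$ with $\sup_t\|\varpi\|_{L_3(\Omega_t)}\le CX$ and the following property. If $B(\rho)=\rho\beta(\rho)$, with $|\beta|\le\beta_0$ and $|\beta'|\le\beta_1$ on $[1-\ep,1+\ep]$, then for a.e.\ $t$ and all $\varphi$,
\begin{equation}\label{S}
\Big|\int_{\Omega_t}\jp{Bv_1}\varphi\Big|\le C\beta_1\int_{\Omega_t}\varpi|\varphi|+C\big(\beta_0\kappa+\ep\beta_1(\kappa+X)\big)\Var\varphi(t).
\end{equation}
\end{lem}

\emph{Proof.} Let $U_t=\{y:y_1<t<\min(t_y,\tilde t_y)\}$. By Lemma \ref{L:disp}, $|\varphi(t,Y)-\varphi(t,\tilde Y)|$ is bounded by the variation of $\varphi1_\Omega$ on $[Y-C\kappa,Y+C\kappa]$. Hence \eqref{slice} and Fubini's theorem give
\begin{equation}\label{shift}
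\int_{U_t}|\varphi(t,Y)-\varphi(t,\tilde Y)|\,dm\le C\kappa\Var\varphi(t).
\end{equation}
Let $R=\rho(t,Y)$ and $\tilde R=\tilde\rho(t,\tilde Y)$. They solve \eqref{ode} with the same initial value, and $|F|+|P|\le C\ep$ for both solutions. By Gronwall's lemma, $|R-\tilde R|\le C(r_1+r_2)$ on $U_t$, where
\begin{align*}
r_1(y)&=\int_{y_1}^{t_y}|G(r,Y)|\,dr,\\
r_2(y)&=\int_{y_1}^{\min(t_y,\tilde t_y)}\big(|\tilde F(r,Y)-\tilde F(r,\tilde Y)|+\ep|z(r,Y)|+\ep|\tilde v(r,Y)-\tilde v(r,\tilde Y)|\big)\,dr .
\end{align*}
From \eqref{slice}, \eqref{shift} and \eqref{varF} we get $\|r_1\|_{L_3(m)}\le CX$ and $\|r_2\|_{L_1(m)}\le C\ep(\kappa+X)$. Set $\varpi=r_1(y)$ on the chord of $v$ starting at $y$.

Now apply \eqref{slice} to both flows. By Lemma \ref{L:lost}, the particles present in only one of them contribute at most $C\beta_0\kappa\sup|\varphi(t,\cdot)|$ to the left side of \eqref{S}. The others contribute
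$$\int_{U_t}\Big[\big(\beta(R)-\beta(\tilde R)\big)\varphi(t,Y)+\beta(\tilde R)\big(\varphi(t,Y)-\varphi(t,\tilde Y)\big)\Big]dm .$$
The bounds above and $\sup|\varphi(t,\cdot)|\le\Var\varphi(t)$ give \eqref{S}. \qed

\medskip
\emph{Proof of Proposition \ref{P:diff}.} (i) Subtracting a constant from $B$, we may assume $B(1)=0$. Then $\beta_0\le C\ep B_1$ and $\beta_1\le CB_1$. Since $\tilde v_1\jp B=\jp{Bv_1}-B(\rho)z_1$, \eqref{S} yields
\begin{equation}\label{S2}
\Big|\int_{\Omega_t}\jp B\varphi\Big|\le CB_1\Big[\int_{\Omega_t}(\varpi+|z|)|\varphi|+\ep(\kappa+X)\Var(\varphi/\tilde v_1)(t)\Big].
\end{equation}
Take $B=P$, and let $\varphi$ be the indicator function of a half-line in $x_2$. As $\|\Var(1/\tilde v_1)\|_{L_3}\le C$, we obtain $\|\mathcal N\|_{L_3}\le C(X+\ep\kappa)$. For small $\ep$, \eqref{kappa} now gives
\begin{equation}\label{kX}
\kappa\le CX .
\end{equation}
Integrating \eqref{S2} in $t$ proves (i).

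(ii) Let $B(\rho)=\rho$ or $B=P$, and let $S=\dv\jp{Bv}$ in $\Omega$, $S=0$ outside. In the first case $S=0$. In the second, \eqref{green} gives, with $c=P-\rho P'\in C^1$,
$$\lambda S=c(\rho)G+\tilde F\jp c+\jp{cP}.$$
Put $\Psi=(0,\int_{-\infty}^{x_2}S\,dr)$. Apply \eqref{S2} to the last two terms, with $\varphi$ equal to $\tilde F$ or $1$ times the indicator of a half-line. By \eqref{varF} and \eqref{kX}, the function $\sup_{x_2}|\Psi(t,x_2)|$ has $L_2$ norm at most $CX$.

The field $\jp{Bv}-\Psi$ is bounded and divergence free in $\Omega$. Locally it is therefore $\nabla^\perp$ of a Lipschitz function, whose increments are the fluxes of the field. Fix two good frames whose $x_2$ axes are not parallel, and call a segment in $\Omega$ \emph{special} if it is parallel to one of these axes. Estimates \eqref{S} and \eqref{kX} hold in both frames, with the same $X$. So the flux of $\jp{Bv}$ through almost every special segment is at most $CX$. The same is true of $\Psi$, whose flux is at most $\int\sup_{x_2}|\Psi|\,dt$. By continuity, the increment of the potential along every special segment is at most $CX$.

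Choose a point $x^j$ in each hole of $\Omega$, and surround the hole by a fixed polygon with special sides. The fluxes through these polygons are at most $CX$. Hence
$$\jp{Bv}-\Psi=\nabla^\perp\Theta+\sum_jc_j\nabla\log|x-x^j|,\qquad|c_j|\le CX,$$
with $\Theta$ single valued and Lipschitz. At each point of $\Gamma$, one of the two special directions is transversal. So a single special segment leads from any point of $\Omega$ into a fixed compact subset. Consequently any two points of $\Omega$ are joined by a bounded number of special segments, and the oscillation of $\Theta$ is at most $CX$. This proves (ii). \qed

\section{Proof of Theorem \ref{T1}}

\subsection{Existence}

We may assume $D_0>0$. Let $\ep=C_*D_0$, with a large constant $C_*$ to be fixed, and put
$$\mathcal B=\{\xi=(u,F)\in\mathcal X:\ \|\xi\|_{\mathcal X}\le\ep,\ u\cdot n=d_0,\ \|\dv u\|_\infty\le1\}.$$
This set is closed and convex, and it is nonempty by Fact \ref{F}(iii). For $\xi\in\mathcal B$ let $v=\bar v+\mathcal Eu$, $\rho=\mathcal R(v,F)$ and
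$$\mathcal T\xi=\mathcal S\big(P(\rho),\ \rho v\cdot\nabla u,\ k(u),\ d_0,\ \Pi u\big).$$
The map $\mathcal T$ is continuous by Lemma \ref{L:R}. It is also compact. Indeed, every sequence in $\mathcal B$ has a uniformly convergent subsequence, along which $P(\rho)$ converges in $L_3$, and $\mathcal S$ is compact in the remaining arguments.

By Lemma \ref{L:R} and the compactness of the imbedding $C^{\alpha/2}\subset C(\overline\Omega)$, we have $\|T_vF-T_{\bar v}F\|_3=o(\ep)$ as $\ep\to0$, uniformly on $\mathcal B$ and uniformly in the data. Together with the bounds of that lemma, this gives
$$\|\mathcal T\xi-\mathcal K\xi\|_{\mathcal X}\le C_1D_0+o(\ep),$$
with $C_1$ independent of $C_*$. Using Lemma \ref{L:K}, define $\xi'=(I-\mathcal K)^{-1}(\mathcal T\xi-\mathcal K\xi)$. If $C_*$ is large and then $D_0$ is small, $\|\xi'\|_{\mathcal X}\le\ep$. Since $\xi'=\mathcal T\xi+\mathcal K(\xi'-\xi)$, the velocity component of $\xi'$ has normal trace $d_0$ and divergence bounded by $C\ep\le1$. So $\xi\mapsto\xi'$ is a continuous compact map of $\mathcal B$ into itself.

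Schauder's theorem gives a fixed point, which satisfies $\xi=\mathcal T\xi$. For it $h'=0$ and $\lambda\dv u=F+P(\rho)$. Hence \eqref{M} holds, and \eqref{ode} is the continuity equation. Thus $(v,\rho)$ is a weak solution, and \eqref{est} follows from Lemmas \ref{L:R} and \ref{L:reg}.

\subsection{Uniqueness}

Consider two solutions as in Section 2.5, and put $X_1=X+\|\rot z\|_3$. If $X_1=0$, they coincide by Proposition \ref{P:diff}(i).

{\bf Step I. The trace of $z$.} By Proposition \ref{P:diff}(ii), $\jp P\tilde v=\nabla^\perp\Theta_1+\Psi$, where $\Psi=\Psi_1-P(\rho)z$ and $\|\Psi\|_2\le CX$. Scalar multiplication by $\tilde v^\perp$ and by $\tilde v$ gives
$$\tilde v\cdot\nabla\Theta_1=-\tilde v^\perp\cdot\Psi,\qquad\lambda\dv z=G+|\tilde v|^{-2}\big(\tilde v\cdot\Psi-\tilde v^\perp\cdot\nabla\Theta_1\big).$$
Since $z\cdot n=0$, Lemma \ref{L:trace} yields
\begin{equation}\label{ztrace}
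\|z\|_{L_2(\Gamma)}\le CX_1 .
\end{equation}

{\bf Step II. The momentum equation.} Subtract the equations \eqref{M} and use \eqref{green}. For $\phi\in V_{3/2}$ we get
\begin{equation}\label{Mdiff}
\int_\Omega(G\dv\phi+\mu\rot z\rot\phi)=\int_\Gamma(2\mu\chi-f-\rho d)\,z\cdot\phi+\int_\Omega z\cdot(\rho v\cdot\nabla\phi)-\mathcal I(\phi),
\end{equation}
where $\mathcal I(\phi)=\int_\Omega(\jp{\rho v}\cdot\nabla\tilde u)\cdot\phi$. Proposition \ref{P:diff}(ii) and Stokes' formula give
$$\mathcal I(\phi)=\int_\Omega(\Psi_0\cdot\nabla\tilde u)\cdot\phi+\int_\Gamma\Theta_0\,\de_\tau\tilde u\cdot\phi-\sum_i\int_\Omega\Theta_0\nabla^\perp\phi_i\cdot\nabla\tilde u_i .$$
The trace operator $W^1_{3/2}(\Omega)\to L_2(\Gamma)$ is bounded, and even compact. By Lemmas \ref{L:reg} and \ref{L:tang},
\begin{equation}\label{inertia}
|\mathcal I(\phi)|\le C\ep X\|\phi\|_{W^1_{3/2}} .
\end{equation}

{\bf Step III. Compactness.} Suppose that (ii) fails for every choice of $\ep_0$ and $D_*$. Then there is a sequence of data and pairs of distinct solutions with $\ep\to0$. Divide all differences by $X_1$ and keep the same letters. We pass to subsequences freely.

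By Proposition \ref{P:diff}(i) and the Hahn--Banach theorem, $\jp\rho$ is the sum of a function bounded in $L_3$ and a functional with $\|\cdot\|_*\le C\ep$. The same proposition with $B=P-K\rho$ gives $\|\jp P-K\jp\rho\|_*\le C\ep$. Bounded sets of $L_3$ are precompact for $\|\cdot\|_*$. Hence there are $w,G_\infty,\omega_\infty\in L_3$ such that
$$\jp\rho\to w,\quad\jp P\to Kw,\quad G\to G_\infty,\quad\rot z\to\omega_\infty\qquad\mbox{in the norm }\|\cdot\|_*,$$
and the last two limits are also weak limits in $L_3$. Let $u_\infty\in V_3$ be given by $\lambda\dv u_\infty=G_\infty+Kw$, $\rot u_\infty=\omega_\infty$ and $\Pi u_\infty=\lim\Pi z$. By \eqref{dual1}, $z\to u_\infty$ in $L_3$. By \eqref{ztrace} and the identity $\int_\Gamma\varphi\,z\cdot\tau=\int_\Omega(\varphi\rot z+z\cdot\nabla^\perp\varphi)$, also $z\rightharpoonup u_\infty$ in $L_2(\Gamma)$.

We have $\rho v\to\bar v$ in $L_\infty(\Omega)$ and $\rho d\to\bar v\cdot n$ in $L_\infty(\Gamma)$. By \eqref{inertia} and compactness of the trace, the right side of \eqref{Mdiff} converges in the norm of $V_{3/2}^*$ to the functional
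$$\phi\mapsto\int_\Gamma(2\mu\chi-f)\,u_\infty\cdot\phi-\int_\Omega(\bar v\cdot\nabla u_\infty)\cdot\phi .$$
So $(u_\infty,w)$ satisfies the first equation of \eqref{lin}. If $\varphi$ is a test function for the second equation, then $\Gamma\cap{\rm supp}\,\varphi\subset\Gamma_{in}$ for small $\ep$. Then \eqref{W2} gives $\int_\Omega(\jp\rho\tilde v+\rho z)\cdot\nabla\varphi=0$. Since $\tilde v\cdot\nabla\varphi\to\bar v\cdot\nabla\varphi$ in $W^1_{3/2}$, the second equation of \eqref{lin} follows in the limit.

By (L), $u_\infty=0$ and $w=0$. Thus $\|z\|_3\to0$, $\int_\Omega G=-\int_\Omega\jp P\to0$, and the right side of \eqref{Mdiff} tends to zero in $V_{3/2}^*$. By \eqref{dual2}, $\|G\|_3+\|\rot z\|_3\to0$. This contradicts the normalization and proves (ii).

\subsection{Uniqueness in a larger class}

Let $(v,\rho)$ be a weak solution with $M^{-1}\le\rho\le M$. Constants may now depend on $M$. By (ii), it suffices to show that $\|u\|_{W^1_2}+\|\rho-1\|_\infty\to0$ as $D_0\to0$, uniformly over such solutions.

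By Lemma \ref{L:reg}, $v\in W^1_3$ and $\dv v\in L_\infty$. For such fields, admissible or not, Boyer's trace theorem \cite{Bo} states that a bounded solution of $\dv(\rho v)=0$ has a trace on $\Gamma\setminus\Gamma_0$, with the same bounds, for which \eqref{green} holds. By \eqref{W2}, this trace is $\rho_{in}$ on $\Gamma_{in}$. Take $\varphi=1$ and $B(\rho)=\rho\int_1^\rho P(r)r^{-2}dr\ge0$ in \eqref{green}. This gives
$$-\int_\Omega P(\rho)\dv v=\int_\Gamma B(\rho)\,d\,dS\ge-CD_0 .$$
Choose $u_0$ with $u_0\cdot n=d_0$ and $\|u_0\|_{C^1}\le CD_0$, and put $\phi=u-u_0$ in \eqref{W1}. Since $\int_\Omega\rho(v\cdot\nabla\phi)\cdot\phi\ge\frac12\int_{\Gamma_{in}}\rho_{in}d\,|\phi|^2$, the assumption on $f$ gives, for small $D_0$,
$${\bf a}(\phi,\phi)+c\|\phi\|^2_{L_2(\Gamma)}\le CD_0\big(1+\|\phi\|_{W^1_2}^2\big).$$
We have ${\bf a}(\phi,\phi)\ge0$. By \eqref{form}, the left side therefore controls the divergence, rotation and trace of $\phi$, hence $\|\phi\|^2_{W^1_2}$. So $\|u\|^2_{W^1_2}\le CD_0$.

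Lemma \ref{L:reg} now bounds $u$ in $W^1_3$, $\dv u$ in $L_\infty$ and $F$ in $C^\alpha$. By compactness $u\to0$ uniformly, so $v$ becomes admissible. Along chords $v\cdot\nabla\log\rho=-\dv u$, whence $\rho\to1$ in $L_2$. Then $F=\lambda\dv u-P(\rho)\to0$ in $L_2$, and therefore uniformly. Finally, \eqref{ode} and Lemma \ref{L:R} give $\|\rho-1\|_\infty\to0$. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

In both theorems, Lemma \ref{L:flow}(ii) shows that the label is strictly monotone on $\Sigma$, with
\begin{equation}\label{label}
|a(y)-a(y')|\simeq\int_{[y,y']}|d|\,dS ,
\end{equation}
where $[y,y']$ is the subarc of $\Sigma$ between $y$ and $y'$. Let $y(a)$, for $a$ in an interval $\mathcal A$, be the inverse function, and put $g(a)=\rho_{in}(y(a))$. Extend $F$ by reflection. Let $R(t,a)$ solve \eqref{ode} along the whole trajectory with label $a$, with $R(y_1(a),a)=g(a)$. Almost every label in $\mathcal A$ carries exactly one chord, so $\rho\circ\Lambda=R$ a.e.\ on $\Lambda^{-1}\Omega$. Moreover $|\de_tR|\le CD_0$. Gronwall's lemma, applied in both time directions, gives
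\begin{equation}\label{two}
c|g(a)-g(a')|-Ce\le|R(t,a)-R(t',a')|\le C|g(a)-g(a')|+Ce,
\end{equation}
where
$$e=D_0|y(a)-y(a')|+D_0|t-t'|+\int_{-L}^L\big|(F,v)(\Lambda(r,a))-(F,v)(\Lambda(r,a'))\big|\,dr .$$

\subsection{Regularity}

By (H) and \eqref{label}, $|y(a)-y(a')|\le C|a-a'|^\delta$. Let $\hat y(x)=y(a(x))$ be the entry point of the chord through $x$. Insert \eqref{two} into the $W^s_p$ seminorm. The space $W^s_p$ is invariant under bi-Lipschitz maps, and its norm controls the seminorm in each coordinate direction. Hence the integral term in $e$ contributes at most $C(\|F\|_{W^s_p}+\|u\|_{W^s_p})$. By Lemma \ref{L:reg},
\begin{equation}\label{red}
\|\rho-1\|_{W^s_p}\le C\big(D_0+D_1+[\rho_{in}\circ\hat y]_{W^s_p(\Omega)}+D_0[\hat y]_{W^s_p(\Omega)}\big).
\end{equation}
It remains to estimate the last two terms. The bound on $v$ then follows from $\lambda\dv u=F+P(\rho)$, Lemma \ref{L:reg} and Fact \ref{F}(iii).

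{\bf Case (a).} It suffices to bound $g$ and $y$ in $W^s_p(\mathcal A)$. Let $\psi\in W^r_p(I)$ for an arc $I\subset\Sigma$. By Morrey's inequality,
$$|\psi(y(a+\eta))-\psi(y(a))|^p\le C\eta^{\delta(rp-1)}[\psi]^p_{W^r_p([y(a),y(a+\eta)])}.$$
A given point of $I$ lies in $[y(a),y(a+\eta)]$ for a set of $a$ of measure at most $\eta$. So the integral of the left side over $a$ is at most $C\eta^{\delta(rp-1)+1}[\psi]^p_{W^r_p(I)}$. Since $sp<\delta(rp-1)+1$, we obtain $\psi\circ y\in W^s_p$. Apply this to the coordinate functions on $\Sigma$, and to $\rho_{in}-1$ on the arcs of $\Sigma_*$. On a fixed neighbourhood of $\Sigma\setminus\Sigma_*$ the label is bi-Lipschitz by \eqref{label}, so $W^s_p$ is preserved there. These overlapping pieces cover $\mathcal A$, which proves (a).

{\bf Cases (b) and (c).} As $\rho_{in}$ is Lipschitz, it suffices to bound $\hat y$. We have $\hat y\in C^\delta(\overline\Omega)$. If $l(y)$ is the length of the chord starting at $y$, then
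$$\int_\Omega|\nabla\hat y|^m\,dx\le C\int_\Sigma l(y)\,|d(y)|^{1-m}\,dS .$$
In case (b) we use $l\le C$ and put $\iota=0$. In case (c) the label is also strictly monotone on $\Gamma\setminus\Sigma$. By the two-sided bound on $|d|$, a chord starting at distance $\ell$ from an endpoint of $\Sigma$ ends at distance $\simeq\ell$ from it. So $l(y)\le C\dist(y,\de\Sigma)$, and we put $\iota=\delta$. In both cases the integral is finite for $m<(1+\iota)/(1-\delta)$.

If $m=p$ is allowed, we are done. Otherwise, after extending $\hat y$ by reflection, we have for $m<p$ in this range
$$\|\hat y(\cdot+\eta)-\hat y\|_{L_p}^p\le C|\eta|^{\delta(p-m)}\|\hat y(\cdot+\eta)-\hat y\|^m_{L_m}\le C|\eta|^{\delta p+(1-\delta)m}.$$
Taking $m$ close to $(1+\iota)/(1-\delta)$ gives $\hat y\in W^s_p$ for $s<\delta+(1+\iota)/p$. This proves Theorem \ref{T2}. \qed

\subsection{Optimality}

Shift the labels so that the origin has label $0$. Small $a>0$ then correspond to $y_1(a)<0$. In cases (a)--(c), $|y_1(a)|\simeq a^\delta$ by \eqref{label}. Since $b_0=d_0=0$, Lemma \ref{L:reg} gives $F,v\in C^{2/3}$. So the integral term in $e$ is $O(|a-a'|^{2/3})$, and $2/3>\delta$.

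In cases (b)--(d) take $\rho_{in}=1+\eta\sin(x_1/\eta)$ and put $\theta=1$. In case (a) choose $\theta<1$ with $r-1/p<\theta<(s-1/p)/\delta$, and take $\rho_{in}=1+\eta|x|^\theta\in W^r_p(\Sigma)$. Always $D_0\le C\eta$. The constants in \eqref{two} do not depend on $\eta$, and we fix $\eta$ small.

Consider (a)--(c). Fix $C_0$ so large that $|y(a')|\ge2|y(a)|$ whenever $C_0a\le a'\le2C_0a$. For such $a'$, for $|t-t'|\le a$ and all small $a>0$, \eqref{two} gives
$$|R(t,a)-R(t',a')|\ge c_\eta a^{\theta\delta}.$$
In (a) and (b) there is no outflow near the origin. Both chords therefore contain a fixed time interval $[0,l]$, and we put $\iota=0$. In (c) there is no outflow near the origin with $x_1<0$. Both chords therefore contain the time interval $(y_1(a),0)$, of length $\simeq a^\delta$, and we put $\iota=\delta$. Restricting the Slobodetskii integral to these pairs of points, we obtain
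$$[\rho]^p_{W^s_p}\ge c\int_0^{a_0}\frac{a^{\theta\delta p}}{a^{2+sp}}\,a^\iota\cdot a\cdot a\,da .$$
This diverges when $s\ge\theta\delta+(1+\iota)/p$, which proves (a)--(c).

In case (d), $|y_1(a)|\simeq|\log a|^{-1/2}$, and \eqref{two} gives $|R(t,a)-R(t,0)|\ge c|\log a|^{-1/2}$ for small $a>0$. If $\rho\in W^s_p$ with $sp>1$, the continuous function $R(t,\cdot)$ would be H\"older continuous on $[0,a_0]$ for a.e.\ $t\in(0,l)$. This is a contradiction. \qed

\section{Concluding remarks}

Near a uniform planar flow, the shape of the boundary determines how regular the density is, but it does not affect existence or uniqueness. Several questions remain open here. We do not describe the solution set when (L) fails, we do not treat large data, and we do not decide the endpoint in Theorem \ref{T2}(a). The method is also two dimensional. It uses both the ordering of streamlines and the fact that, in the plane, a bounded divergence makes the flow Lipschitz in the flux variable $\sigma$. Uniqueness in an arbitrary three dimensional domain with bounded inflow density would require a different argument.

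\end{document}
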